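\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\FP}{\mathbf{P}}
\newcommand{\FI}{\mathbf{I}}
\newcommand{\IP}{\{\mathbf{I}-\mathbf{P}\}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\na}{\nabla}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\De}{\Delta}
\newcommand{\Ga}{\Gamma}
\newcommand{\Gg}{\Gamma_{gain}}
\newcommand{\Gl}{\Gamma_{loss}}
\newcommand{\jxi}{\langle\xi\rangle}

\begin{document}

\title[A short proof for the Boltzmann equation in critical Besov space]{A short proof of global well-posedness in spatially critical Besov space for the Boltzmann equation}
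\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of the theorem of Duan, Liu and Xu that the Boltzmann equation for cutoff hard potentials is globally well posed near a Maxwellian in the Chemin-Lerner type space built on $B^{3/2}_{2,1}(\R^3_x)$. The macroscopic dissipation is read off from the Fourier transform in time and space, because the transport operator is elliptic on macroscopic functions. The collision term is estimated on one pair of dyadic blocks at a time. The proof needs no moment equations, modified energy functional, paraproducts or local existence theory.
\end{abstract}

\maketitle
\tableofcontents
\thispagestyle{empty}

\section{Introduction}

Global solutions of the Boltzmann equation near a Maxwellian are usually constructed by spectral analysis of the linearized operator \cite{U74} or by the energy method \cite{Guo,LYY}. With the second method, Duan, Liu and Xu \cite{DLX} lowered the spatial regularity to that of the Besov space $B^{3/2}_{2,1}(\R^3)$, which is critical for the embedding into $L^\infty$. The purpose of this paper is to derive their theorem in full, by a short argument, from the classical properties of the collision operator in the velocity variable.

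For a density $F=F(t,x,\xi)$ with $t\geq0$ and $x,\xi\in\R^3$, the equation is
\begin{equation}\label{Beq}
\pa_tF+\xi\cdot\na_xF=\int_{\R^3\times\S^2}B\,(F_\ast'F'-F_\ast F)\,d\xi_\ast d\om .
\end{equation}
Here $F_\ast$, $F'$, $F_\ast'$ are the values of $F$ at the velocities
$$
\xi_\ast,\qquad \xi'=\xi-((\xi-\xi_\ast)\cdot\om)\om,\qquad \xi_\ast'=\xi_\ast+((\xi-\xi_\ast)\cdot\om)\om .
$$
As in \cite{DLX}, the kernel is a nontrivial cutoff hard potential:
\begin{equation}\label{kernel}
B=|\xi-\xi_\ast|^\ga B_0(\theta),\qquad 0\leq\ga\leq1,\qquad 0\leq B_0(\theta)\leq C|\cos\theta|,
\end{equation}
where $\cos\theta=\om\cdot(\xi-\xi_\ast)/|\xi-\xi_\ast|$.

Let $\mu=(2\pi)^{-3/2}e^{-|\xi|^2/2}$ and $F=\mu+\mu^{1/2}f$. The Cauchy problem for \eqref{Beq} becomes
\begin{equation}\label{feq}
\pa_tf+\xi\cdot\na_xf+Lf=\Ga(f,f),\qquad f(0)=f_0,
\end{equation}
where $Lf=-\Ga(\mu^{1/2},f)-\Ga(f,\mu^{1/2})$, $\Ga=\Gg-\Gl$, and
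$$
\Gg(f,g)=\int B\mu_\ast^{1/2}f_\ast'g'\,d\xi_\ast d\om,\qquad
\Gl(f,g)=\int B\mu_\ast^{1/2}f_\ast g\,d\xi_\ast d\om .
$$
The collision frequency is $\nu(\xi)=\int B\mu_\ast\,d\xi_\ast d\om$. The null space $\CN$ of $L$ in $L^2_\xi$ has dimension five, and the orthogonal projection onto it is written
$$
\FP f=\{a+\xi\cdot b+(|\xi|^2-3)c\}\mu^{1/2}.
$$
In terms of the norms recalled in Section \ref{sec.not}, the energy functional and the dissipation rate of \cite{DLX} are
\begin{align*}
\CE_T(f)&=\|f\|_{\widetilde L^\infty_T\widetilde L^2_\xi(B^{3/2}_x)},\\
\CD_T(f)&=\|\na_x(a,b,c)\|_{\widetilde L^2_T(B^{1/2}_x)}+\|\IP f\|_{\widetilde L^2_T\widetilde L^2_{\xi,\nu}(B^{3/2}_x)}.
\end{align*}

\begin{theorem}[Duan-Liu-Xu \cite{DLX}]\label{main}
One can find $\eps_0>0$ and $C>0$ with the following property. Whenever $\|f_0\|_{\widetilde L^2_\xi(B^{3/2}_x)}\leq\eps_0$, the problem \eqref{feq} has a global strong solution $f$ such that
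\begin{equation}\label{global}
\CE_T(f)+\CD_T(f)\leq C\|f_0\|_{\widetilde L^2_\xi(B^{3/2}_x)}\qquad\text{for all }T>0.
\end{equation}
Every strong solution $g$ of \eqref{feq} on $[0,T]$ with $\CE_T(g)+\CD_T(g)<\infty$ coincides there with $f$. If $\mu+\mu^{1/2}f_0\geq0$, then $\mu+\mu^{1/2}f(t)\geq0$ for all $t\geq0$.
\end{theorem}

Two comments are in order. The uniqueness statement puts no smallness condition on $g$, whereas the argument in \cite{DLX} compares two small solutions. Also, the only facts from kinetic theory that we quote are those in Lemma \ref{classical}. They go back to Grad, do not involve $t$ or $x$, and are quoted in \cite{DLX} as well.

We next review the function spaces in which related results are known. Ukai \cite{U74} worked in weighted $L^\infty_\xi H^N_x$, Guo \cite{Guo} and Liu-Yang-Yu \cite{LYY} in Sobolev spaces of high order, and Duan \cite{D08} in $L^2_\xi H^N_x$. The spaces of \cite{DLX} are modelled on those of Chemin-Lerner \cite{CL}. They were used by Morimoto-Sakamoto \cite{MS} without angular cutoff, and by Duan-Sakamoto \cite{DS} with velocity weights. Liu-Shou-Xu \cite{LSX} enlarged the class of data to
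$$
\widetilde L^2_\xi(\dot B^{1/2}_{2,1})\cap\widetilde L^2_\xi(\dot B^{3/2}_{2,1})
$$
by means of Bony's decomposition and frequency-localized Lyapunov functionals.

In another direction, Duan-Liu-Sakamoto-Strain \cite{DLSS} introduced the space $L^1_kL^\infty_TL^2_\xi$ based on the Wiener algebra, and Duan-Sakamoto-Ueda \cite{DSU} adapted it to the whole space. In such spaces Cao-Carrapatoso \cite{CC} solved the non-cutoff equation by one contraction, global in time, in a norm that contains the dissipation. We adopt that scheme. Very recently Chen-Shen-Zhang \cite{CSZ} reached $L^2_\xi H^s_x$, $s>1$, for hard spheres, by adding dispersive bilinear estimates to a linear estimate of the type of Lemma \ref{linear}. For that kernel their class of data is larger than the one above. The linear estimate itself is therefore known, see also \cite{Ka,D11}; our contribution to it is a short proof.

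We now describe the three places where the argument is shorter than the earlier ones, and the sources of the ideas.

First, the macroscopic dissipation is usually obtained from a system of thirteen moment equations and an interactive functional with a hierarchy of small constants \cite{Ka,D08,D11,DLX}. We use instead the fact that
$$
(\tau+k\cdot\xi)\phi(\xi)\not\equiv0\qquad\text{if }(\tau,k)\neq0\text{ and }0\neq\phi\in\CN .
$$
Since $\dim\CN<\infty$, this says that $\pa_t+\xi\cdot\na_x$ is elliptic in $(t,x)$ on $\CN$-valued functions, and Plancherel's theorem gives the estimate (Lemma \ref{macro}). No velocity moment is computed. The nonvanishing above is the coupling condition of Shizuta-Kawashima \cite{SK}, and it also underlies the macroscopic equations of Guo \cite{Guo}. The Fourier transform in $(t,x)$ is borrowed from velocity averaging \cite{GLPS} and from the resolvent approach to observability \cite{BZ}. The resulting inequality is a relative of the space-time Poincar\'e inequalities for kinetic Fokker-Planck equations in \cite{AAMN,Br}.

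Second, the trilinear estimates of \cite{DLX,LSX}, with their paraproducts and macro-micro cases, are replaced by one bilinear estimate (Lemma \ref{bilinear}). The norm is an $\ell^1$ sum, so it is enough to treat two dyadic blocks with indices $i\leq j$. Bernstein's inequality costs $2^{3i/2}$ and the Besov norm of the product costs $2^{3j/2}$, which are exactly the weights available. This is the familiar reason why $B^{3/2}_{2,1}$ is an algebra, cf.~\cite{BCD}, and it is the dyadic counterpart of the convolution argument in \cite{DLSS}. The degeneracy of the dissipation at $k=0$ is removed by H\"older's inequality in $k$, in the spirit of \cite{DSU,CC}.

Third, \cite{DLX} constructs local solutions by a positivity preserving iteration and continues them, which requires the continuity of the norms in $T$. The global contraction removes these steps, but it does not show the sign of $F$. We recover the sign from an $L^2$ estimate on the negative part, a device applied to approximating sequences in \cite{AMUXY,DSU}. Here it is applied to the solution itself, and it leads to the same Gronwall inequality as the proof of uniqueness.

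Section \ref{sec.not} fixes the spaces and the notion of solution. Section \ref{sec.bil} treats the collision term, Section \ref{sec.mac} the macroscopic part, and Section \ref{sec.lin} the linear problem. Theorem \ref{main} is proved in Section \ref{sec.pf}. The quoted facts are stated in the appendix.

\section{Notations and function spaces}\label{sec.not}

Constants $C$, and those implicit in $\lesssim$ and $\sim$, depend only on the collision kernel and the dyadic partition. In particular they do not depend on $T$. We put $\jxi=(1+|\xi|^2)^{1/2}$.

For functions of $\xi$, let $|\cdot|_2$, $|\cdot|_\nu$, $|\cdot|_{1/\nu}$ be the norms of the spaces $L^2_\xi$, $L^2_{\xi,\nu}$, $L^2_{\xi,1/\nu}$ of square integrable functions for the measures $d\xi$, $\nu\,d\xi$, $\nu^{-1}d\xi$. For functions of $(x,\xi)$, the corresponding spaces are $L^2$, $L^2_\nu$, $L^2_{1/\nu}$, with norms $\|\cdot\|$, $\|\cdot\|_\nu$, $\|\cdot\|_{1/\nu}$. The pairing $(g,f)=\int gf\,dxd\xi$ satisfies $|(g,f)|\leq\|g\|_{1/\nu}\|f\|_\nu$. We write $L^p_TZ=L^p(0,T;Z)$ for $0<T\leq\infty$.

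The elements of $\CN$ decay rapidly, so $\FP$ is also defined on $L^2_{\xi,1/\nu}$. By Lemma \ref{classical}, the identity $L=L\IP$ and the equivalence of all norms on $\CN$,
\begin{equation}\label{norms}
|u|_{1/\nu}\lesssim|u|_2\lesssim|u|_\nu\sim|\FP u|_2+|\IP u|_\nu,\qquad
|Lu|_{1/\nu}\lesssim|\IP u|_\nu .
\end{equation}

Let $\hat f(k)=\int e^{-ix\cdot k}f\,dx$. Fix smooth radial functions $\chi,\varphi$ with values in $[0,1]$, supported in $\{|k|\leq\frac43\}$ and $\{\frac34\leq|k|\leq\frac83\}$ respectively, such that $\chi(k)+\sum_{q\geq0}\varphi(2^{-q}k)=1$. The dyadic blocks are $\De_{-1}=\chi(D)$ and $\De_q=\varphi(2^{-q}D)$ for $q\geq0$. They act on $x$ only and have norm at most one on $L^2$, $L^2_\nu$ and $L^2_{1/\nu}$.

\begin{definition}
With all sums taken over $q\geq-1$, the Chemin-Lerner type norms are
\begin{align*}
\|f_0\|_{\widetilde L^2_\xi(B^s_x)}&=\sum2^{qs}\|\De_qf_0\|,&
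\|f\|_{\widetilde L^\infty_T\widetilde L^2_\xi(B^s_x)}&=\sum2^{qs}\|\De_qf\|_{L^\infty_TL^2},\\
\|a\|_{\widetilde L^2_T(B^s_x)}&=\sum2^{qs}\|\De_qa\|_{L^2_TL^2_x},&
\|f\|_{\widetilde L^2_T\widetilde L^2_{\xi,\nu}(B^s_x)}&=\sum2^{qs}\|\De_qf\|_{L^2_TL^2_\nu}.
\end{align*}
\end{definition}

It is convenient to merge $\CE_T$ and $\CD_T$ into one norm. Put $m(k)=|k|/(1+|k|)$ and
$$
N_T(f)=\|f\|_{L^\infty_TL^2}+\|\IP f\|_{L^2_TL^2_\nu}+\|m(D)\FP f\|_{L^2_TL^2}.
$$
For $0<T\leq\infty$, the Banach spaces $X_T$ of solutions and $Y_T$ of sources are defined by the norms
$$
\|f\|_{X_T}=\sum_{q\geq-1}2^{3q/2}N_T(\De_qf),\qquad
\|g\|_{Y_T}=\sum_{q\geq-1}2^{3q/2}\|\De_qg\|_{L^2_TL^2_{1/\nu}}.
$$
These norms dominate $N_T(f)$ and $\|g\|_{L^2_TL^2_{1/\nu}}$ up to a constant, and $X_T\subset L^2_TL^2_\nu$ for finite $T$ by \eqref{norms}. On the support of the symbol of $\De_q$ we have $1+|k|\sim2^q$, that is, $2^qm(k)\sim|k|$. Since $|\FP f|_2\sim|(a,b,c)|$, Plancherel's theorem gives
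\begin{equation}\label{equiv}
\|f\|_{X_T}\sim\CE_T(f)+\CD_T(f).
\end{equation}

\begin{definition}\label{def.sol}
Let $T<\infty$, $f_0\in L^2$ and $S\in L^2_TL^2_{1/\nu}$, and write $f^\sharp(t,x,\xi)=f(t,x+t\xi,\xi)$. A function $f\in L^2_TL^2_\nu$ is a strong solution of
\begin{equation}\label{transport}
\pa_tf+\xi\cdot\na_xf=S,\qquad f(0)=f_0,
\end{equation}
if for almost every $(x,\xi)$ one has $f^\sharp(t)=f_0+\int_0^tS^\sharp(s)\,ds$ on $[0,T]$. A strong solution of \eqref{feq} on $[0,T]$ is a function $f\in X_T$ with this property for $S=\Ga(f,f)-Lf$. A global solution is a solution on every $[0,T]$.
\end{definition}

The source $\Ga(f,f)-Lf$ lies in $L^2_TL^2_{1/\nu}$ by \eqref{norms} and Lemma \ref{bilinear} below. Since \eqref{transport} reads $\pa_tf^\sharp=S^\sharp$, a strong solution is the same as a distributional solution in $L^2_TL^2_\nu$, up to a change on a null set. If $f\in X_T$, then $\na_xf\in L^\infty_TL^2$, so every term of \eqref{feq} is a function and the equation holds almost everywhere.

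For a strong solution of \eqref{transport}, the chain rule gives $f^\sharp(t)^2=f_0^2+2\int_0^tS^\sharp f^\sharp ds$, and $Sf$ is integrable in $(t,x,\xi)$. Dominated convergence and Fubini's theorem then show that $f\in C([0,T];L^2)$ and
\begin{equation}\label{energy}
\|f(t)\|^2=\|f_0\|^2+2\int_0^t(S,f)\,ds .
\end{equation}

\section{Bilinear estimates}\label{sec.bil}

In this section and in Section \ref{sec.pf}, $\Ga_\bullet$ stands for any of $\Gg$, $\Gl$, $\Ga$. We begin with the standard bound in the velocity variable.

\begin{lemma}\label{velocity}
For $u,v\in L^2_{\xi,\nu}$, it holds that
\begin{equation}\label{pointwise}
|\Ga_\bullet(u,v)|_{1/\nu}+|\Ga_\bullet(v,u)|_{1/\nu}\lesssim|u|_\nu|v|_2+|u|_2|\IP v|_\nu .
\end{equation}
\end{lemma}

\begin{proof}
By the Cauchy-Schwarz inequality and the definition of $\nu$,
$$
|\Gg(u,v)|^2\leq\nu\int B|u_\ast'v'|^2d\xi_\ast d\om,\qquad
|\Gl(u,v)|^2\leq\nu\int B|u_\ast v|^2d\xi_\ast d\om .
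$$
For fixed $\om$, the map $(\xi,\xi_\ast)\mapsto(\xi',\xi_\ast')$ preserves Lebesgue measure and $|\xi-\xi_\ast|$. As $B\lesssim|\xi-\xi_\ast|^\ga\lesssim\nu(\xi)+\nu(\xi_\ast)$, we get
$$
|\Ga_\bullet(u,v)|_{1/\nu}^2\lesssim\int|\xi-\xi_\ast|^\ga|u_\ast v|^2d\xi_\ast d\xi\lesssim|u|_\nu^2|v|_2^2+|u|_2^2|v|_\nu^2 .
$$
The right side is symmetric in $u$ and $v$. It remains to insert $|v|_\nu\lesssim|v|_2+|\IP v|_\nu$ and $|u|_2|v|_2\lesssim|u|_\nu|v|_2$, both from \eqref{norms}.
\end{proof}

Set
$$
M_T(u)=\|u\|_{L^2_TL^\infty_xL^2_{\xi,\nu}}+\|u\|_{L^\infty_TL^\infty_xL^2_\xi}.
$$
Taking the $L^2$ norm of \eqref{pointwise} in $(t,x)$ and using H\"older's inequality, we find
\begin{equation}\label{holder}
\|\Ga(u,v)\|_{L^2_TL^2_{1/\nu}}+\|\Ga(v,u)\|_{L^2_TL^2_{1/\nu}}\lesssim M_T(u)N_T(v).
\end{equation}
The factor $M_T$ is controlled by a Bernstein inequality that allows for the zero of $m$.

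\begin{lemma}\label{bernstein}
For $0<T\leq\infty$ and $q\geq-1$, it holds that $M_T(\De_qf)\lesssim2^{3q/2}N_T(\De_qf)$. Consequently $M_T(f)\lesssim\|f\|_{X_T}$.
\end{lemma}

\begin{proof}
Let $u=\De_qf$ and $R=\frac832^q$. Then $\hat u$ is supported in $\{|k|\leq R\}$, and
$$
\int_{|k|\leq R}m(k)^{-2}dk=4\pi\int_0^R(1+r)^2dr\lesssim2^{3q}.
$$
By Fourier inversion and the Cauchy-Schwarz inequality,
$$
\|u\|_{L^\infty_xL^2_{\xi,\nu}}\lesssim\int_{|k|\leq R}|\hat u(k)|_\nu\,dk\lesssim2^{3q/2}\|m(D)u\|_\nu,
$$
and in the same way $\|u\|_{L^\infty_xL^2_\xi}\lesssim2^{3q/2}\|m(D)u\|$. Since $m\leq1$, we have $\|m(D)u\|\leq\|u\|$ and, by \eqref{norms}, $\|m(D)u\|_\nu\lesssim\|m(D)\FP u\|+\|\IP u\|_\nu$. Taking norms in time gives the first assertion, and summing over $q$ gives the second.
\end{proof}

\begin{lemma}\label{bilinear}
For $0<T\leq\infty$ and $f,g\in X_T$, it holds that
$$
\|\Ga(f,g)\|_{Y_T}\lesssim\|f\|_{X_T}\|g\|_{X_T}.
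$$
\end{lemma}

\begin{proof}
Write $f_i=\De_if$ and $g_j=\De_jg$. By \eqref{holder} and Lemma \ref{bernstein}, the series $\sum_{i,j}\Ga(f_i,g_j)$ converges absolutely in $L^2_TL^2_{1/\nu}$ to $\Ga(f,g)$. The Fourier transform of $\Ga(f_i,g_j)$ is
$$
(2\pi)^{-3}\int\Ga\big(\hat f_i(k-l),\hat g_j(l)\big)\,dl,
$$
which vanishes for $|k|>\frac{16}{3}2^{\max\{i,j\}}$. Thus $\De_q\Ga(f_i,g_j)=0$ for $q\geq\max\{i,j\}+3$. We sum the geometric series over the remaining $q$, and then apply \eqref{holder} and Lemma \ref{bernstein} with $M_T$ on the block of lower index:
\begin{align*}
\|\Ga(f_i,g_j)\|_{Y_T}&\lesssim2^{\frac32\max\{i,j\}}\|\Ga(f_i,g_j)\|_{L^2_TL^2_{1/\nu}}\\
&\lesssim2^{\frac32\max\{i,j\}}2^{\frac32\min\{i,j\}}N_T(f_i)N_T(g_j)\\
&=2^{3i/2}N_T(f_i)\cdot2^{3j/2}N_T(g_j).
\end{align*}
Summation over $i,j\geq-1$ proves the lemma.
\end{proof}

\section{Estimate on macroscopic dissipation}\label{sec.mac}

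The next lemma is a statement about free transport. Its proof uses nothing about $\CN$ except that it is a finite dimensional subspace of $L^2_\xi$.

\begin{lemma}\label{macro}
Let $T<\infty$ and let $f$ be a strong solution of \eqref{transport}. Then
\begin{equation}\label{macro.est}
\|m(D)\FP f\|_{L^2_TL^2}\lesssim\|f(0)\|+\|f(T)\|+\|\IP f\|_{L^2_TL^2}+\|S\|_{L^2_TL^2_{1/\nu}}.
\end{equation}
\end{lemma}

\begin{proof}
For $(\tau,k)\in\R\times\R^3$ put
$$
\rho=(\tau^2+|k|^2)^{1/2},\qquad \sigma(\xi)=\frac{\tau+k\cdot\xi}{\jxi},
$$
so that $|\sigma|\leq\rho$. For all $\phi$ in the complex span of $\CN$,
\begin{equation}\label{elliptic}
\rho\,|\phi|_2\lesssim|\sigma\phi|_2 .
\end{equation}
Indeed, by homogeneity we may take $(\tau,k,\phi)$ in the compact set $\rho=|\phi|_2=1$. There the right side is continuous, and it is positive because $\sigma(\xi)\neq0$ for almost every $\xi$.

Extend $f$ and $S$ by zero outside $[0,T]$, and let $\tilde f$, $\tilde S$ be their Fourier transforms in $(t,x)$. For almost every $\xi$, the extensions satisfy
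$$
(\pa_t+\xi\cdot\na_x)f=S+\de_{t=0}f(0)-\de_{t=T}f(T)
$$
as tempered distributions on $\R\times\R^3$. Therefore
$$
i(\tau+k\cdot\xi)\tilde f=\tilde S+\hat f(0,k)-e^{-iT\tau}\hat f(T,k).
$$
We apply \eqref{elliptic} to $\phi=\FP\tilde f=\tilde f-\IP\tilde f$. Since $|\sigma|\leq\rho$ and $\jxi^{-2}\lesssim\nu^{-1}$, for almost every $(\tau,k)$ we obtain
\begin{align*}
\rho\,|\FP\tilde f|_2&\lesssim\rho\,|\IP\tilde f|_2+|\sigma\tilde f|_2\\
&\lesssim\rho\,|\IP\tilde f|_2+|\tilde S|_{1/\nu}+|\hat f(0,k)|_2+|\hat f(T,k)|_2 .
\end{align*}
Multiplying by $m(k)/\rho$ and using $m(k)\leq\min\{1,\rho\}$ gives
$$
m(k)|\FP\tilde f|_2\lesssim|\IP\tilde f|_2+|\tilde S|_{1/\nu}+\frac{m(k)}{\rho}\big(|\hat f(0,k)|_2+|\hat f(T,k)|_2\big).
$$
Finally,
$$
\int_\R\frac{m(k)^2}{\rho^2}\,d\tau=\frac{\pi|k|}{(1+|k|)^2}\leq\pi .
$$
Hence \eqref{macro.est} follows by taking the $L^2$ norm in $(\tau,k)$ and using Plancherel's theorem.
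\end{proof}

\section{Global linear estimate}\label{sec.lin}

We now solve the linearized equation with a microscopic source,
\begin{equation}\label{lin.eq}
\pa_tf+\xi\cdot\na_xf+Lf=g,\qquad f(0)=f_0,
\end{equation}
in the sense of Definition \ref{def.sol} with $S=g-Lf$.

\begin{lemma}\label{linear}
Let $f_0\in L^2$ and $g\in L^2(0,\infty;L^2_{1/\nu})$ with $\FP g=0$. Then \eqref{lin.eq} has a unique global strong solution. For $0<T\leq\infty$ it satisfies
\begin{align}
N_T(f)&\lesssim\|f_0\|+\|g\|_{L^2_TL^2_{1/\nu}},\label{lin.L2}\\
\|f\|_{X_T}&\lesssim\|f_0\|_{\widetilde L^2_\xi(B^{3/2}_x)}+\|g\|_{Y_T}.\label{lin.B}
\end{align}
\end{lemma}

\begin{proof}
For existence we write $L=\nu-K$ as in Lemma \ref{classical}. Given $h\in L^2_TL^2_{1/\nu}$, define $u$ by solving the scalar equation $\pa_tu^\sharp+\nu u^\sharp=h^\sharp$ with $u(0)\in L^2$. Then $\pa_t(u^\sharp)^2+\nu(u^\sharp)^2\leq\nu^{-1}(h^\sharp)^2$, so
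\begin{equation}\label{damped}
\|u(t)\|^2+\int_0^t\|u\|_\nu^2\,ds\leq\|u(0)\|^2+\int_0^t\|h\|_{1/\nu}^2\,ds .
\end{equation}
Let $f^0=0$, and let $f^{n+1}$ be the function $u$ with $h=Kf^n+g$ and $u(0)=f_0$. Denote by $e_n(t)$ the left side of \eqref{damped} for $f^{n+1}-f^n$. Then $e_0$ is bounded, and $e_n(t)\leq C\int_0^te_{n-1}\,ds$ because $K$ is bounded. So $e_n(t)\leq(Ct)^n\sup e_0/n!$. Thus $f^n$ converges in $L^\infty_TL^2\cap L^2_TL^2_\nu$ for every finite $T$, and the limit solves \eqref{lin.eq}.

Let $f$ be any strong solution, and let $T<\infty$. Since $\FP g=0$, the identity \eqref{energy} and the coercivity \eqref{coer} give
$$
\|f(t)\|^2+2\la_0\int_0^t\|\IP f\|_\nu^2\,ds\leq\|f_0\|^2+2\int_0^t\|g\|_{1/\nu}\|\IP f\|_\nu\,ds .
$$
By Young's inequality, the first two terms of $N_T(f)$ are bounded by the right side of \eqref{lin.L2}. So is the third, by Lemma \ref{macro} with $S=g-Lf$ and \eqref{norms}. This proves \eqref{lin.L2}, also for $T=\infty$ by monotone convergence, and uniqueness follows.

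The operator $\De_q$ commutes with the transport operator, with $L$ and with $\FP$. Hence \eqref{lin.L2} applies to $\De_qf$, $\De_qf_0$, $\De_qg$. Multiplying by $2^{3q/2}$ and summing gives \eqref{lin.B}.
\end{proof}

\section{Proof of global well-posedness}\label{sec.pf}

\begin{proof}[Proof of Theorem \ref{main}]
Write $X=X_\infty$ and $\eps=\|f_0\|_{\widetilde L^2_\xi(B^{3/2}_x)}\leq\eps_0$.

\medskip
\noindent\underline{\it Existence.}
For $f\in X$, we have $\Ga(f,f)\in Y_\infty$ by Lemma \ref{bilinear} and $\FP\Ga(f,f)=0$ by Lemma \ref{classical}. Let $\Phi(f)$ be the solution of \eqref{lin.eq} with this source. The difference $\Phi(f)-\Phi(g)$ has zero data and the source
$$
\Ga(f,f)-\Ga(g,g)=\Ga(f,f-g)+\Ga(f-g,g),
$$
which is again annihilated by $\FP$. Lemmas \ref{linear} and \ref{bilinear} give a constant $C_1$ such that
\begin{align*}
\|\Phi(f)\|_X&\leq C_1\eps+C_1\|f\|_X^2,\\
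\|\Phi(f)-\Phi(g)\|_X&\leq C_1(\|f\|_X+\|g\|_X)\|f-g\|_X .
\end{align*}
If $\eps_0\leq1/(8C_1^2)$, then $\Phi$ maps the ball $\{\|f\|_X\leq2C_1\eps\}$ into itself with Lipschitz constant at most $1/2$. Its fixed point $f$ is a global strong solution of \eqref{feq}, and \eqref{global} follows from \eqref{equiv}. Each $\De_qf$ is continuous in time with values in $L^2$, so $\|f\|_X<\infty$ also gives $f\in C([0,\infty);\widetilde L^2_\xi(B^{3/2}_x))$.

\medskip
\noindent\underline{\it Uniqueness.}
Fix $T<\infty$. By Lemma \ref{bernstein}, $M_T(f)\lesssim\eps_0$. Hence \eqref{pointwise} and \eqref{norms} show that, for $u=f$ or $u=|f|$, for almost every $t$ and all $w\in L^2_\nu$,
\begin{equation}\label{tri}
|(\Ga_\bullet(u,w),w)|+|(\Ga_\bullet(w,u),w)|\lesssim\eps_0\|w\|_\nu^2+\|f\|_{L^\infty_xL^2_{\xi,\nu}}\|w\|\|w\|_\nu .
\end{equation}
Let $g\in X_T$ be another strong solution of \eqref{feq}. Then $w=g-f$ vanishes at $t=0$ and solves
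$$
\pa_tw+\xi\cdot\na_xw+\nu w=Kw+\Ga(f,w)+\Ga(w,f)+\Ga(w,w).
$$
By \eqref{pointwise} and \eqref{norms}, $|\Ga(w,w)|_{1/\nu}\lesssim|w|_\nu|w|_2$, so
$$
|(Kw,w)|+|(\Ga(w,w),w)|\lesssim\big(1+\|w\|_{L^\infty_xL^2_{\xi,\nu}}\big)\|w\|\|w\|_\nu .
$$
Together with \eqref{energy} and \eqref{tri}, this yields
\begin{equation}\label{gronwall}
\frac12\|w(t)\|^2+\int_0^t\|w\|_\nu^2\,ds\leq\int_0^t\Big(C\eps_0\|w\|_\nu^2+\alpha(s)\|w\|\|w\|_\nu\Big)ds,
\end{equation}
where $\alpha=C(1+\|f\|_{L^\infty_xL^2_{\xi,\nu}}+\|w\|_{L^\infty_xL^2_{\xi,\nu}})$. By Lemma \ref{bernstein}, $\alpha\in L^2(0,T)$. Decrease $\eps_0$ so that $C\eps_0\leq1/2$. Young's inequality turns \eqref{gronwall} into
$$
\|w(t)\|^2\leq\int_0^t\alpha^2\|w\|^2\,ds,
$$
and Gronwall's lemma gives $w=0$.

\medskip
\noindent\underline{\it Positivity.}
Assume $\mu^{1/2}+f_0\geq0$. Put $G=\mu^{1/2}+f$, and now let $w=\max\{-G,0\}$. Then $w(0)=0$ and $0\leq w\leq|f|$, so $w\in L^\infty_TL^2\cap L^2_TL^2_\nu$. Since $\Ga(\mu^{1/2},\mu^{1/2})=0$, equation \eqref{feq} reads $\pa_tG^\sharp=\Ga(G,G)^\sharp$. The function $r\mapsto\max\{-r,0\}^2$ is of class $C^1$, so the argument for \eqref{energy} gives
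\begin{equation}\label{neg}
\frac12\|w(t)\|^2=-\int_0^t(\Ga(G,G),w)\,ds .
\end{equation}
The product $G_\ast'G'$ is negative only when exactly one factor is negative, and $G\leq\mu^{1/2}+|f|$. Therefore
$$
-G_\ast'G'\leq(\mu^{1/2}+|f|)_\ast'\,w'+w_\ast'\,(\mu^{1/2}+|f|)' .
$$
With $K_2$ as in Lemma \ref{classical}, this implies
$$
-\Gg(G,G)\leq K_2w+\Gg(|f|,w)+\Gg(w,|f|).
$$
For the loss term, $Gw=-w^2$ gives
$$
w\,\Gl(G,G)=-\nu w^2-w\,\Gl(f,w).
$$
We insert the last two relations into \eqref{neg}, and use \eqref{tri} and the boundedness of $K_2$. The result is again \eqref{gronwall}, now with $\alpha=C(1+\|f\|_{L^\infty_xL^2_{\xi,\nu}})$. As before $w=0$ on $[0,T]$, provided $C\eps_0\leq1/2$. Since $T$ is arbitrary, $\mu+\mu^{1/2}f=\mu^{1/2}G\geq0$ for all times.
\end{proof}

\section{Appendix}

We state here the classical facts used above; see Grad \cite{Gr} and \cite[Chapters 3 and 7]{CIP}. By the definition of $L$, one has $L=\nu-K$ with $K=K_2-K_1$ and
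$$
K_1u=\Gl(u,\mu^{1/2}),\qquad K_2u=\Gg(\mu^{1/2},u)+\Gg(u,\mu^{1/2}).
$$

\begin{lemma}\label{classical}
Assume \eqref{kernel}, with $B_0$ not zero almost everywhere.

\noindent$(1)$ $\nu(\xi)\sim\jxi^\ga$, and $K_1$, $K_2$ are bounded on $L^2_\xi$.

\noindent$(2)$ $L$ is self-adjoint on $L^2_\xi$, its null space $\CN$ is spanned by $\mu^{1/2}$, $\xi_i\mu^{1/2}$ $(1\leq i\leq3)$ and $|\xi|^2\mu^{1/2}$, and there is $\la_0>0$ such that
\begin{equation}\label{coer}
\int_{\R^3}uLu\,d\xi\geq\la_0|\IP u|_\nu^2\qquad\text{for all real }u\in L^2_{\xi,\nu}.
\end{equation}

\noindent$(3)$ $\FP\Ga(u,u)=0$ for all $u\in L^2_{\xi,\nu}$.
\end{lemma}

The spectral gap is often stated with $|\cdot|_2$ on the right of \eqref{coer}. The weighted form follows by adding to it a small multiple of $\int vLv\,d\xi\geq|v|_\nu^2-C|v|_2^2$ for $v=\IP u$. Assertion $(3)$ is the conservation of mass, momentum and energy in a collision. It extends from test functions to $L^2_{\xi,\nu}$ by Lemma \ref{velocity}, whose proof does not use it.

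\begin{thebibliography}{99}

\bibitem{AAMN} D. Albritton, S. Armstrong, J.-C. Mourrat and M. Novack, Variational methods for the kinetic Fokker-Planck equation, {\it Anal. PDE} {\bf 17} (2024), 1953--2010.

\bibitem{AMUXY} R. Alexandre, Y. Morimoto, S. Ukai, C.-J. Xu and T. Yang, The Boltzmann equation without angular cutoff in the whole space: qualitative properties of solutions, {\it Arch. Ration. Mech. Anal.} {\bf 202} (2011), 599--661.

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, {\it Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

\bibitem{Br} G. Brigati, Time averages for kinetic Fokker-Planck equations, arXiv:2106.12801.

\bibitem{BZ} N. Burq and M. Zworski, Geometric control in the presence of a black box, {\it J. Amer. Math. Soc.} {\bf 17} (2004), 443--471.

\bibitem{CC} C. Cao and K. Carrapatoso, Hydrodynamic limit for the non-cutoff Boltzmann equation, arXiv:2304.06362.

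\bibitem{CIP} C. Cercignani, R. Illner and M. Pulvirenti, {\it The Mathematical Theory of Dilute Gases}, Springer, 1994.

\bibitem{CL} J.-Y. Chemin and N. Lerner, Flot de champs de vecteurs non lipschitziens et \'equations de Navier-Stokes, {\it J. Differential Equations} {\bf 121} (1995), 314--328.

\bibitem{CSZ} X. Chen, S. Shen and Z. Zhang, Sharp global stability for the hard-sphere Boltzmann equation near equilibrium, arXiv:2610.38759.

\bibitem{D08} R.-J. Duan, On the Cauchy problem for the Boltzmann equation in the whole space: global existence and uniform stability in $L^2_\xi(H^N_x)$, {\it J. Differential Equations} {\bf 244} (2008), 3204--3234.

\bibitem{D11} R.-J. Duan, Hypocoercivity of linear degenerately dissipative kinetic equations, {\it Nonlinearity} {\bf 24} (2011), 2165--2189.

\bibitem{DLSS} R.-J. Duan, S.-Q. Liu, S. Sakamoto and R. M. Strain, Global mild solutions of the Landau and non-cutoff Boltzmann equations, {\it Comm. Pure Appl. Math.} {\bf 74} (2021), 932--1020.

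\bibitem{DLX} R.-J. Duan, S.-Q. Liu and J. Xu, Global well-posedness in spatially critical Besov space for the Boltzmann equation, {\it Arch. Ration. Mech. Anal.} {\bf 220} (2016), 711--745; arXiv:1310.2727.

\bibitem{DS} R.-J. Duan and S. Sakamoto, Solution to the Boltzmann equation in velocity-weighted Chemin-Lerner type spaces, arXiv:1709.09908.

\bibitem{DSU} R.-J. Duan, S. Sakamoto and Y. Ueda, An $L^1_k\cap L^p_k$ approach for the non-cutoff Boltzmann equation in $\R^3$, arXiv:2209.10815.

\bibitem{GLPS} F. Golse, P.-L. Lions, B. Perthame and R. Sentis, Regularity of the moments of the solution of a transport equation, {\it J. Funct. Anal.} {\bf 76} (1988), 110--125.

\bibitem{Gr} H. Grad, Asymptotic theory of the Boltzmann equation II, in {\it Rarefied Gas Dynamics}, Vol.~I, Academic Press, 1963, 26--59.

\bibitem{Guo} Y. Guo, The Boltzmann equation in the whole space, {\it Indiana Univ. Math. J.} {\bf 53} (2004), 1081--1094.

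\bibitem{Ka} S. Kawashima, The Boltzmann equation and thirteen moments, {\it Japan J. Appl. Math.} {\bf 7} (1990), 301--320.

\bibitem{LSX} J. Liu, L.-Y. Shou and J. Xu, The Boltzmann equation in the homogeneous critical regularity framework, arXiv:2408.13610.

\bibitem{LYY} T.-P. Liu, T. Yang and S.-H. Yu, Energy method for Boltzmann equation, {\it Phys. D} {\bf 188} (2004), 178--192.

\bibitem{MS} Y. Morimoto and S. Sakamoto, Global solutions in the critical Besov space for the non cutoff Boltzmann equation, arXiv:1512.00585.

\bibitem{SK} Y. Shizuta and S. Kawashima, Systems of equations of hyperbolic-parabolic type with applications to the discrete Boltzmann equation, {\it Hokkaido Math. J.} {\bf 14} (1985), 249--275.

\bibitem{U74} S. Ukai, On the existence of global solutions of mixed problem for non-linear Boltzmann equation, {\it Proc. Japan Acad.} {\bf 50} (1974), 179--184.

\end{thebibliography}

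\end{document}
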